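\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Sp}{\operatorname{Sp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A trilinear $T(1)$ theorem]{A trilinear $T(1)$ theorem with quadratic modulation symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundedness of trilinear singular integrals that have a variable kernel and the linear and quadratic modulation symmetries of the trilinear Hilbert transform. The kernels allowed include all restrictions of Gevrey kernels to Lipschitz graphs.
\end{abstract}

\maketitle

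\section{Introduction}

David and Journ\'e \cite{DJ} showed that a singular integral with a variable kernel is bounded on $L^2$ exactly when it is weakly bounded and both it and its transpose map the constant function into BMO. The examples behind this theorem were Calder\'on's commutators and the Cauchy integral on a Lipschitz graph \cite{C}, \cite{CMM}. The same examples lead to a more singular family of operators. Every commutator is an average, over the slopes $\beta_j$, of multilinear Hilbert transforms
$$
{\rm p.v.}\int_\R f_1(x+\beta_1t)\cdots f_n(x+\beta_nt)\,\frac{dt}{t},
$$
and each further slope that is held fixed instead of averaged creates modulation symmetries.

With two fixed slopes the symmetries are linear phases. Lacey and Thiele \cite{LT} bounded the bilinear Hilbert transform, and general convolution kernels were treated in \cite{GN} and \cite{MTT}. B\'enyi, Demeter, Nahmod, Thiele, Torres and Villarroya \cite{BDNTTV} then proved a $T(1)$ theorem for kernels $K(x,t)$. The earlier multilinear $T(1)$ theorems of \cite{CJ} and \cite{GT} concern operators without these symmetries.

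With three fixed slopes quadratic phases appear, and the wave packet methods of those papers no longer apply. For a long time one only had improvements on the trivial bound for truncations \cite{T}, \cite{DKT}, and bounds in which an average is retained \cite{P}. A recent preprint of OpenAI \cite{O} bounds the trilinear Hilbert transform with slopes $1,2,3$, and Hu \cite{H} derives from it a sparse bound and a larger range of exponents. Both papers reach the kernel $1/t$ through an estimate for sums of very smooth bumps that have cancellation in every input.

In this paper we prove a $T(1)$ theorem for the operators
\begin{equation}\label{op}
T(f_1,f_2,f_3)(x)=\int_\R K(x,t)f_1(x+t)f_2(x+2t)f_3(x+3t)\,dt .
\end{equation}
It covers the Cauchy kernel of any Lipschitz graph and the kernels of all Calder\'on commutators. Such kernels are only Lipschitz, and they lack the cancellation just mentioned, so paraproducts with quadratic modulation symmetry are needed. In \cite{BDNTTV} the paraproducts are estimated by going through the time-frequency analysis again. Our main observation is that their boundedness is a consequence of the estimate for cancellative bumps alone. This holds in every degree and for all slopes (Theorem \ref{general}).

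The result has two limits. First, the estimate for cancellative bumps is quoted from \cite{O} and \cite{H}, not reproved, and it dictates our slopes and exponents. Second, we do not reach all H\"older continuous kernels, as \cite{BDNTTV} does for two slopes. The roughness of our kernels has to enter through a Lipschitz curve. Removing this restriction would require knowing how the constant in the quoted estimate grows with the frequency of the bumps.

\section{The main theorem, applications, and outline of the proof}

\subsection{The trilinear $T(1)$ theorem}

Fix $n\ge2$ and distinct real numbers $\beta_0,\dots,\beta_n$, and put $y_j=x+\beta_jt$. A tempered distribution $\K$ in the variables $(x,t)\in\R^2$ defines the form
$$
\Lambda_\K(f)=\Big\langle \K,\prod_{j=0}^nf_j(y_j)\Big\rangle
$$
on tuples $f=(f_0,\dots,f_n)$ of Schwartz functions. We write $T_j$ for the $n$-linear operator dual to the $j$-th entry. The form is unchanged when each $f_j$ is multiplied by $e^{iP_j}$, where the $P_j$ are real polynomials with $\sum_jP_j(y_j)=0$. For $\beta=(0,1,2,3)$ this includes the quadratic phases $y^2,-3y^2,3y^2,-y^2$. The \emph{bilinear restrictions} of the form are
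$$
\Lambda_{ij}(f,g)=\langle\K,f(y_i)g(y_j)\rangle,\qquad i\ne j .
$$
We say that $\K$ \emph{has kernel} $K$ if it agrees with the function $K$ on $\{t\neq0\}$.

\begin{definition}
A function $K$ on $\{t\ne0\}$ is a Gevrey kernel if for some $C,s\ge 1$ and all multi-indices $\alpha$,
$$|\partial^\alpha K(x,t)|\le C^{|\alpha|+1}|\alpha|!^s\,|t|^{-1-|\alpha|}.$$
\end{definition}

\begin{definition}\label{LG}
A Lipschitz--Gevrey kernel is a function
$$K(x,t)=G\big(x,t,A(y_0),\dots,A(y_n)\big),$$
where $A:\R\to\R^d$ is $1$-Lipschitz and $G(x,t,z_0,\dots,z_n)$ is a $C^2$ function on $\{t\ne0\}$ with the following properties.
\begin{enumerate}
\item $|\partial^\alpha G|\le C|t|^{-1-|\alpha|}$ for $|\alpha|\le2$.
\item For every $1$-Lipschitz affine map $\ell:\R\to\R^d$, the substitution $z_j=\ell(y_j)$ turns $G$ and $t\nabla_zG$ into Gevrey kernels, with constants independent of $\ell$.
\end{enumerate}
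\end{definition}

Both properties hold if $G$ satisfies the Gevrey bounds in all its variables. Every such $K$ is a \emph{standard kernel}, by which we mean that it is locally Lipschitz with $|K|\lesssim|t|^{-1}$ and $|\nabla K|\lesssim|t|^{-2}$. In general it is not $C^1$.

A smooth function $g$ is \emph{adapted to} an interval $I$ \emph{to order} $N$ if it is supported in $I$ and $|g^{(l)}|\le|I|^{-l}$ for $0\le l\le N$. Let $\langle g\rangle_I$ be the mean of $g$ on $I$, let $\langle g\rangle_{p,I}=\langle|g|^p\rangle_I^{1/p}$, and let $M_pg=(M|g|^p)^{1/p}$, with $M$ the uncentered maximal operator. Put
$$
\Sp_p(f)=\sup_{\mathcal S}\sum_{I\in\mathcal S}|I|\prod_{j=0}^n\langle f_j\rangle_{p,I}.
$$
The supremum is over finite collections of intervals that have pairwise disjoint subsets $E_I\subset I$ with $|E_I|\ge|I|/2$.

\begin{theorem}[Main theorem]\label{main}
Let $\beta=(0,1,2,3)$, let $\K$ have a Lipschitz--Gevrey kernel, and let $\Lambda=\Lambda_\K$. The following are equivalent.
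\begin{enumerate}
\item[(a)] $|\Lambda(f)|\lesssim\prod_j\|f_j\|_{p_j}$ for some $1\le p_j\le\infty$ with $\sum_j1/p_j=1$.
\item[(b)] For some $N$, we have $|\Lambda(f)|\lesssim|I|$ whenever one of the $f_j$ is adapted to $I$ to order $0$ and the others to order $N$.
\item[(c)] For some $N$, we have $|\Lambda(f)|\lesssim|I|$ whenever all $f_j$ are adapted to $I$ to order $N$, and $T_j(1,\dots,1)\in{\rm BMO}$ for every $j$.
\item[(d)] Every bilinear restriction $\Lambda_{ij}$ is bounded on $L^2\times L^2$.
\item[(e)] $|\Lambda(f)|\lesssim_p\Sp_p(f)$ for every $p>2$.
\end{enumerate}
In this case {\rm(a)} holds for all $2<p_j\le\infty$ with $\sum_j1/p_j=1$. Moreover each $T_j$ maps $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^r$ when $2<p_i<\infty$, $1/r=\sum_i 1/p_i$ and $2/3<r<2$.
\end{theorem}

The distributions $T_j(1,\dots,1)$ are defined in Section \ref{secbmo}. Throughout the paper, implicit constants depend only on the slopes, the exponents, the dimension $d$ and the constants in the hypotheses.

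To state the result in higher degree we describe the model sums. Let $c_I$ be the center of an interval $I$ and $\kappa I$ its concentric dilate. A family of functions $R_I(x,t)$, indexed by the dyadic intervals, is \emph{localized} if for some $\kappa\ge2$ each $R_I$ is supported in $\kappa I\times[-\kappa|I|,\kappa|I|]$ and bounded by $\kappa/|I|$. It is a family of \emph{Gevrey bumps} if in addition
$$|\partial^\alpha R_I|\le C^{|\alpha|+1}|\alpha|!^s\,|I|^{-1-|\alpha|}\qquad\text{for all }\alpha .$$
The $j$-th \emph{marginal} of $R$ is
$$m_jR(y)=\int_\R R(y-\beta_jt,t)\,dt,$$
and $R$ is \emph{cancellative} if all its marginals vanish.

A \emph{tree with top} $J$ is a finite set $\T$ of dyadic subintervals of $J$ with $J\in\T$. A tuple $f$ of measurable functions is \emph{$p$-normalized on} $\T$ if $\langle f_j\rangle_{p,L}\le1$ for all $j$ and all intervals $L$ that contain a member of $\T$.

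\begin{definition}
A localized family is $p$-summable if
\begin{equation}\label{tree}
\sum_{I\in\T}|\Lambda_{R_I}(f)|\lesssim|J|
\end{equation}
whenever $\T$ is a tree with top $J$ and $f$ is $p$-normalized on $\T$. The model estimate holds with exponent $q$ if every family of cancellative Gevrey bumps is $q$-summable, with a constant depending on the family only through $\kappa$, $C$ and $s$.
\end{definition}

\begin{theorem}\label{general}
Let $n\ge2$ and $(n+1)/2\le q<n+1$. Assume that the model estimate holds with exponent $q$ for the slopes $\beta$. If $\K$ has a Lipschitz--Gevrey kernel, then each of {\rm(a)--(d)} is equivalent to
\begin{equation}\label{sparse}
|\Lambda_\K(f)|\lesssim_p\Sp_p(f)\qquad\text{for every }p>q .
\end{equation}
\end{theorem}

For $\beta=(0,1,2,3)$ the model estimate holds with every $q>2$ by \cite{O} and \cite{H}; see Section \ref{secmodel}. Thus Theorem \ref{general} gives the equivalences in Theorem \ref{main}. The stated bounds for the form follow from
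\begin{equation}\label{max}
\Sp_p(f)\le2\int_\R\prod_jM_pf_j .
\end{equation}
Those for the operators are the usual consequences of a sparse bound, derived in \cite[Section 4]{H}.

\subsection{Two applications}

\begin{corollary}\label{cauchy}
Let $A:\R\to\R^d$ be $1$-Lipschitz, and let $F\in C^2(\R^d)$ be supported in the ball of radius $2$ about the origin. Then the operator \eqref{op} with the principal value kernel
$$K(x,t)=\frac1t\,F\Big(\frac{A(x+t)-A(x)}t\Big)$$
satisfies all the bounds of Theorem \ref{main}, with constants $O(\|F\|_{C^2})$.
\end{corollary}

The principal value is taken in the sense of distributions, and only the values of $F$ on the unit ball matter. The choice $F(u)=(1+iLu)^{-1}$ gives the Cauchy kernel of a graph with arbitrary Lipschitz constant $L$. The choice $F(u)=u^k$ gives the kernel of the $k$-th commutator, with norm $O(k^2)$. The choice $F(u)=u_1\cdots u_k$ shows that the following average of $(k+3)$-linear Hilbert transforms is bounded for $a_1,\dots,a_k\in L^\infty$:
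$$
{\rm p.v.}\int_\R\int_{[0,1]^k} f_1(x+t)f_2(x+2t)f_3(x+3t)\prod_{l=1}^ka_l(x+\alpha_lt)\,d\alpha\,\frac{dt}t .
$$

The second application is to the pseudodifferential operators
$$
T(f_1,f_2,f_3)(x)=\int_{\R^3}\sigma(x,\xi_1+2\xi_2+3\xi_3)\prod_{j=1}^3\widehat{f_j}(\xi_j)e^{2\pi ix\xi_j}\,d\xi ,
$$
where, for some $0\le\delta<1$,
$$|\partial_x^a\partial_\tau^b\sigma(x,\tau)|\le C^{a+b+1}(a+b)!^s(1+|\tau|)^{\delta a-b}.$$
Here $\K$ is the Fourier transform of $\sigma$ in $\tau$. Use Gevrey cutoffs to split $\sigma$ into pieces supported where $1+|\tau|\approx2^l$. Integration by parts shows that the corresponding pieces of $\K$ satisfy
$$|\partial^\alpha K^l|\le C^{|\alpha|+N+1}(|\alpha|+N)!^s\,2^{l(1+|\alpha|)}(2^l|t|)^{-N},$$
with larger $C$ and $s$. Summing with $N=0$ or $N=|\alpha|+2$, we see that $\K$ has a Gevrey kernel. In the coordinates $(y_i,y_j)$, the form $\Lambda_{ij}$ is that of a linear pseudodifferential operator with an amplitude of order $0$ and type $(1,\delta)$. Such operators are bounded on $L^2$ by \cite{CV}. Hence (d) holds, and $T$ satisfies all the bounds of Theorem \ref{main}.

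\subsection{Outline}

Section \ref{secbmo} proves (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). By \eqref{max}, the bound \eqref{sparse} implies (a) with all $p_j=n+1$. What remains is that (d) implies \eqref{sparse}. Section \ref{secbump} contains the single-scale estimates, and Section \ref{secdec} uses them to decompose the form into four kinds of model sums. Three of these are bounded in Section \ref{secmodel}. The fourth kind, the paraproducts, is bounded in Section \ref{secpara}, which ends with the proof of Corollary \ref{cauchy}.

\section{The testing conditions and BMO}\label{secbmo}

In this section $\K$ has any standard kernel. In the coordinates $(y_j,y_i)$, each $\Lambda_{ji}$ is then a singular integral form in the classical sense. Let $g\in C_c^\infty(\R)$ equal $1$ near $0$, and let $f\in C_c^\infty(\R)$ have mean zero. The classical definition is
$$\Lambda_{ji}(f,1)=\lim_{R\to\infty}\Lambda_{ji}(f,g(\cdot/R)),$$
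and we put
$$\langle T_j(1,\dots,1),f\rangle=\lim_{R\to\infty}\Big\langle\K,f(y_j)\prod_{l\ne j}g(y_l/R)\Big\rangle .$$

\begin{lemma}\label{same}
The last limit exists and equals $\Lambda_{ji}(f,1)$ for every $i\neq j$.
\end{lemma}

\begin{proof}
Let $u=g(y_i/R)-\prod_{l\ne j}g(y_l/R)$. If $y_j$ lies in a fixed interval and $R$ is large, then $u$ vanishes unless $|t|\approx R$, and $|\nabla(Ku)|\lesssim R^{-2}$. Since $f$ has mean zero, $\iint Ku\,f(y_j)\,dx\,dt=O(1/R)$.
\end{proof}

\begin{lemma}\label{easy}
We have {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)}.
\end{lemma}

\begin{proof}
The first implication is immediate. If $f$ and $g$ are supported in $I$, then on the support of $f(y_j)g(y_i)$ every $y_l$ lies in a fixed dilate of $I$. Therefore $\Lambda_{ji}(f,g)$ is a value of $\Lambda$, with smooth cutoffs at scale $|I|$ in the other entries.

Assume (b), and let $f$ have mean zero and be adapted to $I$ to order $0$. Let $g$ be a smooth cutoff at scale $|I|$ that equals $1$ on $3I$. Then $|\Lambda_{ji}(f,g)|\lesssim|I|$ by (b), and $|\Lambda_{ji}(f,1-g)|\lesssim|I|$ by the regularity of the kernel. Thus $\Lambda_{ji}(\cdot,1)$ is uniformly bounded on smooth $H^1$ atoms, so it belongs to BMO. Lemma \ref{same} gives (c).

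Assume (c). Each $\Lambda_{ji}$ is weakly bounded by the first paragraph. By Lemma \ref{same}, both $\Lambda_{ji}(\cdot,1)$ and $\Lambda_{ji}(1,\cdot)$ lie in BMO. The theorem of David and Journ\'e gives (d).
\end{proof}

\section{Estimates for bumps}\label{secbump}

From now on $r$ ranges over the powers of $2$, and $\psi_r=r^{-k}\psi(\cdot/r)$ for a function $\psi$ on $\R^k$. We fix three compactly supported Gevrey functions on $\R$.
\begin{itemize}
\item $\omega$ is supported in $[-1,1]$, and its integer translates sum to $1$. We put $\omega_I(x)=\omega((x-c_I)/|I|)$.
\item $\chi$ is even, equals $1$ on $[-1,1]$, is supported in $[-2,2]$, and has integral $0$. We put $\eta(t)=\chi(t)-\chi(2t)$, so that $\sum_r\eta(t/r)=1$ for $t\ne0$.
\item $\phi$ has integral $1$ and vanishing moments of orders $1,\dots,n$.
\end{itemize}
Gevrey bounds survive products, a bounded number of derivatives and linear changes of variables, at the cost of larger constants.

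Let $D_j=\partial_t-\beta_j\partial_x$. Then $m_j(D_ju)=0$ for compactly supported $u$, so $D_0\cdots D_nu$ is cancellative. This way of producing cancellation is taken from \cite[Lemma 2.4]{O}.

Taking $y_j$ as the new variable $x$ subtracts $\beta_j$ from all slopes and preserves all our definitions. When one index $j$ is distinguished, we may therefore relabel and assume
\begin{equation}\label{shear}
j=0,\qquad\beta_0=0,\qquad y_0=x,\qquad D_0=\partial_t .
\end{equation}

\subsection{Carleson sequences and molecules}

A sequence $\gamma_I\ge0$ indexed by the dyadic intervals is \emph{Carleson} if
$$\|\gamma\|^2=\sup_J\frac1{|J|}\sum_{I\subset J}\gamma_I^2|I|<\infty .$$
Then $\gamma_I\le\|\gamma\|$. For $i\in\Z$ and a fixed $\kappa$, put
$$\gamma^{[i]}_Q=\max\{\gamma_I:\ |I|=2^i|Q|,\ \kappa I\cap\kappa Q\ne\emptyset\}.$$

\begin{lemma}\label{carl}
We have $\|\gamma^{[i]}\|\lesssim(1+i)^{1/2}\|\gamma\|$ for $i\ge0$, and $\|\gamma^{[i]}\|\lesssim2^{|i|/2}\|\gamma\|$ for $i<0$. For $2<v<\infty$,
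\begin{equation}\label{JN}
\Big\|\Big(\sum_{I\subset J}\gamma_I^21_{\kappa I}\Big)^{1/2}\Big\|_v\lesssim\|\gamma\|\,|J|^{1/v}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the sum over $Q\subset J$, and bound the maximum of the squares by their sum. If $i<0$, each $I$ occurs for boundedly many $Q$, and $|Q|=2^{|i|}|I|$. If $i\ge0$, the top $i$ generations of $Q$ contribute at most $i\|\gamma\|^2|J|$. For the other generations, the $Q$ attached to a given $I$ have total length $O(|I|)$. In both cases the remaining $I$ lie in a fixed dilate of $J$. This proves the first two bounds. For $h\ge0$ we have
$$\sum_{I\subset J}\gamma_I^2\int_{\kappa I}h\lesssim\sum_{I\subset J}\gamma_I^2|I|\inf_IMh\le\|\gamma\|^2\int_JMh ,$$
and \eqref{JN} follows by duality.
\end{proof}

Define
$$[h]_I=\|h\|_\infty+|I|^{1/4}\sup_{x\ne x'}\frac{|h(x)-h(x')|}{|x-x'|^{1/4}} .$$
Functions $h_I$ are \emph{molecules of size} $\gamma$ if $h_I$ is supported in $\kappa I$, has mean zero, and satisfies $[h_I]_I\le\gamma_I$. The next lemma is classical.

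\begin{lemma}\label{mol}
Let $b$ be a finite sum of molecules $h_I$ of size $\gamma$, with distinct intervals $I\subset J$. Then $\|b\|_v\lesssim\|\gamma\|\,|J|^{1/v}$ for $1\le v<\infty$.
\end{lemma}

\begin{proof}
For $|I|\le|I'|$, the inner product of $h_I$ and $h_{I'}$ is $O(\gamma_I\gamma_{I'}|I|(|I|/|I'|)^{1/4})$, and it vanishes unless $\kappa I$ meets $\kappa I'$. Hence every subsum satisfies $\|\sum h_I\|_2^2\lesssim\sum\gamma_I^2|I|$. On an interval $L$, the terms with $|I|\le|L|$ thus have $L^2$ norm $O(\|\gamma\||L|^{1/2})$, while the other terms have total oscillation $O(\|\gamma\|)$. So $\|b\|_{\rm BMO}\lesssim\|\gamma\|$. Since $b$ has mean zero and is supported in $\kappa J$, the John--Nirenberg inequality finishes the proof.
\end{proof}

We will use the three dyadic lattices obtained by the one-third shifts. Given a large power of two $D$, assign to each dyadic $I$ an interval $I^*$ of one of these lattices such that $|I^*|=D|I|$ and $c_I$ lies in the middle third of $I^*$. At most $D$ intervals $I$ share the same $I^*$. When a localized family is under discussion, we take $D$ so large that $3I\subset I^*$ and that, on the support of $R_I$, all $y_j$ lie in the middle half of $I^*$.

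The following is a form of the affine approximation estimates of Dorronsoro \cite{Do} and Jones \cite{J}.

\begin{lemma}\label{affine}
Let $A:\R\to\R^d$ be $1$-Lipschitz. Let $\ell_I$ be the affine map that agrees with $A$ at the endpoints of $I^*$, and put $a_I=|I|^{-1}(A-\ell_I)1_{I^*}$. Then $\gamma_I=[a_I]_I$ satisfies $\|\gamma\|\lesssim1$.
\end{lemma}

\begin{proof}
Let $\alpha_Q$ be the coefficients of $A'$ in the orthonormal Haar system of the lattice of $I^*$. Integrating the Haar series writes $(A-\ell_I)1_{I^*}$ as a sum of tent functions on the intervals $Q\subset I^*$, with slopes of size $|\alpha_Q||Q|^{-1/2}$. The tents with $|Q|=2^{-i}|I^*|$ have disjoint supports. Their contribution to $[a_I]_I$ is therefore at most a constant times
$$2^{-3i/4}\max_Q|\alpha_Q||Q|^{-1/2}\le2^{-i/4}\Big(\frac1{|I^*|}\sum_{Q\subset I^*,\ |Q|=2^{-i}|I^*|}|\alpha_Q|^2\Big)^{1/2}.$$
For fixed $i$, each $Q$ occurs for at most $D$ intervals $I$. By Bessel's inequality, the last factor is a Carleson sequence in $I$, of norm $O(1)$ uniformly in $i$. Now sum over $i\ge0$.
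\end{proof}

\subsection{Littlewood--Paley pieces of a Gevrey kernel}

In this subsection $\K$ has a Gevrey kernel and satisfies (d). These hypotheses, with their constants, are invariant under replacing $\K(z)$ by $r\K(rz)$, where $z=(x,t)$. For Schwartz functions $u$ on $\R^2$ we have
\begin{equation}\label{weak}
|\langle\K,u\rangle|\lesssim\sum_{k\in\Z^2}(1+|k_2|)^{-1}\|u\|_{C^4(k+[-1,1]^2)} .
\end{equation}
To see this, split $u$ by a smooth partition of unity. On the squares with $|k_2|\ge2$ use the size of the kernel. On the others expand in a windowed Fourier series in $(y_0,y_1)$ and use the boundedness of $\Lambda_{01}$.

\begin{lemma}\label{pieces}
Assume \eqref{shear}. Let $\widehat\Theta$ be a Gevrey function with compact support in $\R^2\setminus\{0\}$. Put $V^r=\Theta_r*\K$ and $\mu^r=m_0V^r$. Then, for some $C,s$ and all $\alpha$ and $N$,
\begin{equation}\label{decay}
|\partial^\alpha V^r(x,t)|\le C^{|\alpha|+N+1}N!^s\,r^{-1-|\alpha|}(1+|t|/r)^{-N}.
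\end{equation}
For each $l\ge0$, the numbers $\sup_{2I}|I|^l|\partial^l\mu^{|I|}|$ form a Carleson sequence.
\end{lemma}

\begin{proof}
For \eqref{decay} we may take $r=1$. Integration by parts in the Fourier integral gives
$$|\partial^\alpha\Theta(z)|\le C^{|\alpha|+N+1}N!^s(1+|z|)^{-N}.$$
With \eqref{weak} this proves \eqref{decay} for $|t|\le100$. For $|t|>100$, take a Gevrey cutoff $\rho$ at scale $|t|$ that equals $1$ on the disc of radius $|t|/4$ about $z$ and is supported in the disc of radius $|t|/2$. The same two estimates, used with $N+3$ in place of $N$, handle $(1-\rho)\K$. On the support of $\widehat\Theta$, the Fourier transform of $\rho K$ is at most $C^{N+1}N!^s|t|^{1-N}$. Used with $N+1$ in place of $N$, this handles $\rho\K$.

Replacing $\Theta$ by $\partial_x^l\Theta$ replaces $\mu^r$ by $r^l\partial^l\mu^r$. By the Sobolev inequality on $2I$, the second assertion thus reduces to
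\begin{equation}\label{CM}
\sum_{r\le|J|}\int_{2J}|\mu^r|^2\lesssim|J|
\end{equation}
for every $\Theta$ as in the lemma. Let $g$ be a smooth cutoff at scale $|J|$ that equals $1$ on $4J$. By (d) there is a function $b$ with $\|b\|_2^2\lesssim|J|$ and $\Lambda_{01}(f,g)=\int fb$ for all $f$. The function $\vartheta=m_0\Theta$ has Fourier transform $\widehat\Theta(\xi,0)$, so $\sum_r\|\vartheta_r*b\|_2^2\lesssim|J|$. Hence \eqref{CM} follows from
\begin{equation}\label{compare}
|\mu^r(x)-\vartheta_r*b(x)|\lesssim(r/|J|)^{1/2},\qquad x\in2J,\quad r\le|J| .
\end{equation}

To prove this, rescale so that $r=1$, and put $R=|J|\ge1$. By \eqref{decay},
$$\mu^1(x)=\int V^1(x,t)g(x+\beta_1t)\,dt+O(1/R).$$
The integral equals $\vartheta*b(x)+\langle\K,E\rangle$, where
$$E(x',t')=\int\Theta(x-x',\tau)\big[g(x+\beta_1t'+\beta_1\tau)-g(x'+\beta_1t')\big]\,d\tau .$$
For $l\ge1$ we have $|g^{(l)}(x+u)|\lesssim_l R^{-1}(1+|u|/R)^{-1}$. The mean value theorem and the decay of $\Theta$ therefore bound $E$ and its derivatives of order at most $4$ by a constant times
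$$R^{-1}(1+|x-x'|)^{-2}(1+|t'|/R)^{-1}.$$
By \eqref{weak}, $|\langle\K,E\rangle|\lesssim R^{-1}\log(2R)$. This proves \eqref{compare}.
\end{proof}

\section{Decomposition of the form}\label{secdec}

From here on $q$ is as in Theorem \ref{general}, the model estimate holds with exponent $q$, and $p>q$. We show that (d) implies \eqref{sparse}, assuming the following theorem. It is proved in the last two sections.

\begin{theorem}\label{models}
Let $\gamma$ be a Carleson sequence and $0\le j\le n$. Let $(R_I)$ be a localized family of one of these types.
\begin{enumerate}
\item[(I)] The $R_I$ are cancellative Gevrey bumps.
\item[(II)] $|R_I|\le\gamma_I^2/|I|$.
\item[(III)] $R_I=a_I(y_j)w_I(x,t)$, where $a_I$ is measurable, $|a_I|\le\gamma_I$, and the $w_I$ are Gevrey bumps with $m_jw_I=0$.
\item[(IV)] $R_I=h_I(y_j)\phi_{|I|}(t)$, where the $h_I$ are molecules of size $\gamma$.
\end{enumerate}
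Then the family is $p$-summable, and $\sum_I|\Lambda_{R_I}(f)|\lesssim\Sp_p(f)$.
\end{theorem}

\subsection{Gevrey kernels}\label{gev}

Let $\K$ have a Gevrey kernel and satisfy (d). Take $\Phi$ on $\R^2$ such that $\widehat\Phi$ is Gevrey, compactly supported and equal to $1$ near $0$. Put $\Psi=\Phi_{1/2}-\Phi$. By \eqref{weak} and scaling, $|\Phi_r*\K|\lesssim1/r$. Hence $\K=\sum_r\Psi_r*\K$ as a tempered distribution, and it suffices to estimate the finite partial sums uniformly.

The symbols $S_j$ of the operators $\prod_{i\ne j}D_i$ have no common zero other than the origin, because the slopes are distinct. Defining $\widehat{\Theta^j}=\widehat\Psi\,\overline{S_j}/\sum_i|S_i|^2$, we obtain
$$\Psi=\sum_{j=0}^n\Big(\prod_{i\ne j}D_i\Big)\Theta^j ,$$
and each $\Theta^j$ is as in Lemma \ref{pieces}. Fix $j$, assume \eqref{shear}, and use the notation of that lemma. We have to estimate the sum over $r$ of $r^nD_1\cdots D_nV^r$. Put
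$$U^r(x,t)=\frac1r\int_{-\infty}^t\big(V^r(x,\tau)-\mu^r(x)\phi_r(\tau)\big)\,d\tau .$$
Then
\begin{equation}\label{split}
r^nD_1\cdots D_nV^r=r^{n+1}D_0\cdots D_nU^r+r^nD_1\cdots D_n\big[\mu^r(x)\phi_r(t)\big].
\end{equation}

The integrand defining $U^r$ has integral zero in $\tau$, so for $t>0$ we may integrate from $+\infty$ instead. Thus \eqref{decay} gives, with larger constants,
$$|\partial^\alpha U^r|\le C^{|\alpha|+N+1}(|\alpha|!\,N!)^s\,r^{-1-|\alpha|}(1+|t|/r)^{-N}.$$
Let $\eta^0=\chi$ and $\eta^l=\eta(2^{-l}\cdot)$ for $l\ge1$, so that $\sum_{l\ge0}\eta^l=1$. The choice $N=|\alpha|+2$ shows that, on the support of $\eta^l(t/r)$,
$$|\partial^\alpha U^r|\le2^{-l}C^{|\alpha|+1}|\alpha|!^{2s}(2^lr)^{-1-|\alpha|}.$$
Consequently, for each $l$ the functions
$$2^l\,r^{n+1}D_0\cdots D_n\big[\omega_Q(x)\eta^l(t/r)U^r(x,t)\big],\qquad r=2^{-l}|Q|,$$
form a family of type (I) indexed by $Q$, with constants independent of $l$. The first terms in \eqref{split} are obtained by summing these families with weights $2^{-l}$. They therefore contribute $O(\Sp_p(f))$.

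In the second term of \eqref{split}, insert $1=\sum_{|I|=r}\omega_I(x)$ and expand the derivatives. We get a fixed linear combination of the families
$$|I|^l\,\partial^l\big(\omega_I\mu^{|I|}\big)(x)\;\big(\phi^{(n-l)}\big)_{|I|}(t),\qquad0\le l\le n .$$
By Lemma \ref{pieces}, the norms $[\,\cdot\,]_I$ of the factors depending on $x$ form a Carleson sequence. If $l<n$, the factor depending on $t$ has mean zero. Multiplying it by a Gevrey cutoff in $x$ that equals $1$ on $2I$, we see that the family is of type (III). If $l=n$, the family is of type (IV). This proves \eqref{sparse} for Gevrey kernels.

\subsection{Lipschitz--Gevrey kernels}

Let $\K$ satisfy (d) and have a kernel $K$ as in Definition \ref{LG}. The functions $\pi_I=\omega_I(x)\eta(t/|I|)$ form a partition of unity on $\{t\ne0\}$. Take $\ell_I$, $a_I$ and $\gamma_I$ from Lemma \ref{affine}. On the support of $\pi_I$ we have $A(y_j)=\ell_I(y_j)+|I|a_I(y_j)$. Taylor's formula gives
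$$K\pi_I=G_I+\sum_{j=0}^na_I(y_j)\cdot G_{I,j}+E_I,\qquad|E_I|\lesssim\gamma_I^2/|I| .$$
Here $G_I=\pi_IG$ and $G_{I,j}=|I|\pi_I\nabla_{z_j}G$, both evaluated at $z_i=\ell_I(y_i)$. These are Gevrey bumps by Definition \ref{LG}, and $(E_I)$ is of type (II). Put
$$\mu_{I,j}=m_jG_{I,j},\qquad c_{I,j}=\frac1{|I|}\int a_I\cdot\mu_{I,j},\qquad h_{I,j}=a_I\cdot\mu_{I,j}-c_{I,j}\omega_I .$$
The $c_{I,j}$ are bounded, the $h_{I,j}$ are molecules of size $O(\gamma)$, and
\begin{align*}
a_I(y_j)\cdot G_{I,j}={}&a_I(y_j)\cdot\big(G_{I,j}-\mu_{I,j}(y_j)\phi_{|I|}(t)\big)\\
&+h_{I,j}(y_j)\phi_{|I|}(t)+c_{I,j}\omega_I(y_j)\phi_{|I|}(t).
\end{align*}
The first term is a sum of $d$ families of type (III), the second is of type (IV), and the third is a Gevrey bump. We have thus written
$$K\pi_I=G_I'+R_I,$$
where the $G'_I$ are Gevrey bumps, $(R_I)$ is a finite sum of families of types (II)--(IV), and $R_I-E_I$ has integral zero.

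The series $\mathcal R=\sum_IR_I$ converges absolutely against every Schwartz function $u$. For $r\ge1$ this follows from $\sum_{|I|=r}|R_I|\lesssim1/r$. For $|I|<1$ it follows from
$$|\langle R_I,u\rangle|\lesssim_u(|I|^2+\gamma_I^2|I|)(1+|c_I|)^{-2}.$$
At a point $(x,t)$ only intervals with $|I|\gtrsim|t|$ contribute to $\sum_IG_I'$, boundedly many of each length. So this sum is a Gevrey kernel, and it is the kernel of $\K-\mathcal R$. In particular $\mathcal R$ has a standard kernel.

By Theorem \ref{models}, $\mathcal R$ satisfies \eqref{sparse}. Hence it satisfies (a), and then (d) by Lemma \ref{easy}. Therefore $\K-\mathcal R$ satisfies (d), and Section \ref{gev} applies to it. This proves Theorem \ref{general}, given Theorem \ref{models}.

\section{Bounds for the model sums}\label{secmodel}

\subsection{The cancellative model}

We first state the result on which the case $\beta=(0,1,2,3)$ rests. It is \cite[Proposition 2.5]{H}, where it is extracted from \cite[Proposition 2.3]{O}. It is stated there for $q>2$ close to $2$, and larger $q$ follow by H\"older's inequality.

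\begin{theorem}[\cite{O}, \cite{H}]\label{input}
Let $\beta=(0,1,2,3)$, $q>2$, $c_0>0$ and $C_0\ge1$. For each interval $Q$ of a dyadic lattice, let $w_Q$ be a smooth cancellative function. Assume that on its support all $y_j$ lie in $Q$, at distance at least $c_0|Q|$ from the endpoints, and that
$$|\partial^\alpha w_Q|\le\big(C_0(|\alpha|+2)\big)^{C_0(|\alpha|+2)}|Q|^{-1-|\alpha|}\qquad\text{for all }\alpha .$$
Let $\mathcal U$ be a finite set of lattice subintervals of $Q_0$ that contains, with each member, all its ancestors up to $Q_0$. If $\langle f_j\rangle_{q,Q}\le1$ for all $j$ and all $Q\in\mathcal U$, then
$$\sum_{Q\in\mathcal U}|\Lambda_{w_Q}(f)|\le B(q,c_0,C_0)\,|Q_0| .$$
\end{theorem}

This implies the model estimate. Indeed, split a family of cancellative Gevrey bumps into $3D$ subfamilies, on each of which $I\mapsto I^*$ is injective with values in one lattice. Each subfamily satisfies the hypotheses with $c_0=1/4$ and a large $C_0$. If $\T$ is a tree with top $J$, its intervals $I^*$ in one lattice lie in at most two lattice intervals of length $D|J|$. Finally, every ancestor of $I^*$ contains $I$, so the averages are at most $1$.

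We return to general slopes. Write $\prod_j|f_j(y_j)|=\prod_j|f_j(y_j)f_{j+1}(y_{j+1})|^{1/2}$, with indices modulo $n+1$. Apply H\"older's inequality with equal exponents and use $(y_j,y_{j+1})$ as coordinates in the $j$-th factor. Since $q\ge(n+1)/2$, every localized family satisfies
\begin{equation}\label{single}
|\Lambda_{R_I}(f)|\lesssim|I|^2\|R_I\|_\infty\prod_j\langle f_j\rangle_{q,I^*}.
\end{equation}
Hence families of type (II) are $p$-summable. Those of type (I) are $p$-summable by the model estimate. The second assertion of Theorem \ref{models} follows from the first by the usual stopping time argument (compare \cite{CDO}, \cite{H}).

\begin{lemma}
If $(R_I)$ is $p$-summable, then $\sum_I|\Lambda_{R_I}(f)|\lesssim\Sp_p(f)$.
\end{lemma}

\begin{proof}
We may assume that the sum is finite and that all $I^*$ belong to one lattice. Let $Q_0$ be maximal among them, and put $g_j=f_j1_{Q_0}/\langle f_j\rangle_{p,Q_0}$. (If a denominator vanishes, so do all terms with $I^*\subset Q_0$.) Choose a constant $\lambda$ such that $E=\bigcup_j\{M_pg_j>\lambda\}$ has measure at most $|Q_0|/(2D)$. Call the maximal lattice intervals $Q\subset Q_0$ with $|Q\cap E|\ge|Q|/D$ stopping intervals. Their total length is at most $|Q_0|/2$.

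If $I^*\subset Q_0$ lies in no stopping interval, then $|I^*\cap E|<|I|$, so $I$ contains a point outside $E$. These $I$ split into trees with disjoint tops in $Q_0$, and $g/\lambda$ is $p$-normalized on each tree. They therefore contribute $O(|Q_0|\prod_j\langle f_j\rangle_{p,Q_0})$. Repeat the argument with each stopping interval in place of $Q_0$. The intervals obtained form a collection as in the definition of $\Sp_p$.
\end{proof}

We will need to multiply one entry by a function that is not bounded. Fix $u$ with $q<u<p$, so close to $p$ that the exponent $v$ given by $1/v=1/u-1/p$ exceeds $2$.

\begin{lemma}\label{free}
Let $(w_I)$ be cancellative Gevrey bumps, and let $f$ be $p$-normalized on a tree $\T$ with top $J$. Then, for all $g\in L^v$,
$$\sum_{I\in\T}|\Lambda_{w_I}(gf_0,f_1,\dots,f_n)|\lesssim|J|^{1-1/v}\|g\|_v .$$
\end{lemma}

\begin{proof}
We may assume that $g$ is supported in a fixed dilate of $J$. Then $h=gf_0$ satisfies $\|h\|_u\lesssim|J|^{1/p}\|g\|_v$. The intervals $I\in\T$ with
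$$2^l<\sup_{L\supset I}\langle h\rangle_{q,L}\le2^{l+1}$$
split into trees whose tops are disjoint subsets of $J\cap\{M_qh>2^l\}$. Apply the model estimate to each tree and sum over $l\in\Z$. This bounds the left side by a constant times
$$\int_JM_qh\lesssim|J|^{1-1/u}\|h\|_u\lesssim|J|^{1-1/v}\|g\|_v .\qedhere$$
\end{proof}

\subsection{Rough coefficients}\label{rough}

We prove that families of type (III) are $p$-summable. Assume \eqref{shear} and $\|\gamma\|=1$, and let $f$ be $p$-normalized on a tree $\T$ with top $J$.

Call $\psi_I(t)$ a \emph{profile} if it is supported in $|t|\le\kappa|I|$ and satisfies $|\psi_I^{(l)}|\le C^{l+1}l!^s|I|^{-1-l}$ for all $l$. Expand $w_I$ in a Fourier series in $x$ on $\kappa I$:
$$w_I(x,t)=1_{\kappa I}(x)\sum_{\nu\in\Z}(1+\nu^2)^{-1}e^{2\pi i\nu x/(\kappa|I|)}\psi_{I,\nu}(t).$$
Two integrations by parts show that the $\psi_{I,\nu}$ are profiles, uniformly in $\nu$. They have mean zero because $m_0w_I=0$. The factors depending on $x$ can be absorbed in $a_I$. So it is enough to treat
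$$R_I=a_I(x)\psi_I(t),\qquad|a_I|\le\gamma_I1_{\kappa I},$$
where the $\psi_I$ are profiles with mean zero.

\smallskip
\noindent\emph{Case 1: the moments of $\psi_I$ of orders $0,\dots,n$ vanish.}
Then $\psi_I=\theta_I^{(n+1)}$, where $|I|^{-n-1}\theta_I$ is a profile. The functions
$$\widetilde w_I=D_0\cdots D_n\Big[\chi\Big(\frac{x-c_I}{\kappa|I|}\Big)\theta_I(t)\Big]$$
are cancellative Gevrey bumps. They equal $\psi_I(t)$ for $x\in\kappa I$, so $R_I=a_I(x)\widetilde w_I$. Let $\varepsilon_I$ be independent random signs, and put $g=\sum_{I\in\T}\varepsilon_Ia_I$. For each $I\in\T$,
$$\Lambda_{R_I}(f)=\mathbb E\,\varepsilon_I\Lambda_{\widetilde w_I}(gf_0,f_1,\dots,f_n).$$
Lemma \ref{free}, Khintchine's inequality and \eqref{JN} now give
$$\sum_{I\in\T}|\Lambda_{R_I}(f)|\lesssim|J|^{1-1/v}\,\mathbb E\|g\|_v\lesssim|J| .$$

\smallskip
\noindent\emph{Case 2: general profiles with mean zero.}
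For each $1\le m\le n$, fix a compactly supported Gevrey function whose moment of order $m$ is $1$ and whose other moments of orders $0,\dots,n$ vanish. Subtracting bounded multiples of their dilates from $\psi_I$ produces a profile as in Case 1. It remains to treat $\psi_I=\zeta_{|I|}$, where $\zeta$ is the function chosen for some $m$. Unimodular constants can be absorbed in the $a_I$, so it suffices to bound $|\Lambda_R(f)|$ for $R=\sum_{I\in\T}a_I(x)\zeta_{|I|}(t)$.

The moments of $\rho=2^m\zeta_{1/2}-\zeta$ of orders $0,\dots,n$ vanish. If $|J|=2^k|I|$, then
$$\zeta_{|I|}=\sum_{i=1}^k2^{-im}\rho_{2^i|I|}+2^{-km}\zeta_{|J|}.$$
Insert this in $R$. The last terms add up to one function that is localized at $J$ and of size $O(1/|J|)$. By \eqref{single} it contributes $O(|J|)$.

For fixed $i$, group the other terms by the ancestor $Q\subset J$ of $I$ that has length $2^i|I|$. They add up to $2^{-im}\sum_Q\widetilde a_Q(x)\rho_{|Q|}(t)$, with $|\widetilde a_Q|\lesssim\gamma^{[-i]}_Q1_{\kappa Q}$. These $Q$, together with $J$, form a tree on which $f$ is $p$-normalized. By Case 1 and Lemma \ref{carl}, the contribution is $O(2^{-im}2^{i/2}|J|)$. This is summable in $i$, since $m\ge1$.

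\section{The paraproducts}\label{secpara}

It remains to prove that families of type (IV) are $p$-summable. As in the classical splitting of a product into paraproducts, we sum by parts in the scale. We do so towards the coarse scales, which keeps all terms near the tree.

Assume \eqref{shear} and $\|\gamma\|=1$, and let $f$ be $p$-normalized on a tree $\T$ with top $J$. After absorbing unimodular constants in the molecules, we need $|\Lambda_R(f)|\lesssim|J|$ for
$$R=\sum_{I\in\T}h_I(x)\phi_{|I|}(t).$$
Put
$$b=\sum_{I\in\T}h_I,\qquad B^r=\sum_{I\in\T,\ |I|\ge r}h_I,\qquad\psi=\phi_{1/2}-\phi .$$
Lemma \ref{mol} gives $\|b\|_v\lesssim|J|^{1/v}$. Since $\phi_{|I|}=\phi_{|J|}+\sum_{|I|<r\le|J|}\psi_r$, we have
\begin{equation}\label{parts}
R=b(x)\phi_{|J|}(t)+\sum_{r\le|J|}(b-B^r)(x)\,\psi_r(t).
\end{equation}
The first term contributes $O(|J|)$, by \eqref{single} with $bf_0$ in place of $f_0$ and H\"older's inequality.

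By the choice of $\phi$, we have $\psi=\theta^{(n+1)}$ for a compactly supported Gevrey function $\theta$. The functions
$$w_Q=|Q|^{n+1}D_0\cdots D_n\big[\omega_Q(x)\theta_{|Q|}(t)\big]$$
are cancellative Gevrey bumps, and $\sum_{|Q|=r}w_Q=\psi_r(t)$. The sum in \eqref{parts} therefore equals
$$\sum_{Q\in\mathcal Q}(b-B^{|Q|})(x)\,w_Q ,$$
where $\mathcal Q$ is the finite set of dyadic $Q$ with $|Q|\le|J|$ for which the summand is not zero. If $Q\in\mathcal Q$, then $2Q$ meets $\kappa I$ for some $I\in\T$ with $|I|<|Q|$, so a fixed dilate of $Q$ contains $I$. It follows that $\mathcal Q$ is covered by boundedly many trees, with tops of length $|J|$, on which a fixed multiple of $f$ is $p$-normalized. Let $\Omega$ be the union of these tops.

On $2Q$ write
$$b-B^{|Q|}=b-\langle b\rangle_Q+a_Q,\qquad a_Q=\big(\langle b\rangle_Q-B^{|Q|}\big)1_{2Q},$$
and consider the three terms in turn.

The first term does not depend on $Q$. Lemma \ref{free} gives
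$$\sum_{Q\in\mathcal Q}|\Lambda_{w_Q}(bf_0,f_1,\dots,f_n)|\lesssim|J|^{1-1/v}\|b\|_v\lesssim|J| .$$

For the second term, the $Q\in\mathcal Q$ with $|\langle b\rangle_Q|>\lambda$ split into trees whose tops are disjoint subsets of $\Omega\cap\{Mb>\lambda\}$. Apply the model estimate and integrate in $\lambda$:
$$\sum_{Q\in\mathcal Q}|\langle b\rangle_Q|\,|\Lambda_{w_Q}(f)|\lesssim\int_\Omega Mb\lesssim|J| .$$

For the third term, $|a_Q|$ is at most $|\langle b-B^{|Q|}\rangle_Q|$ plus the oscillation of $B^{|Q|}$ on $2Q$. A molecule $h_I$ has integral zero over $Q$ unless $\kappa I$ contains an endpoint of $Q$, and there are boundedly many such $I$ of each length. Together with the H\"older continuity of the molecules, this gives
$$|a_Q|\lesssim\sum_{i<0}2^{i}\gamma_Q^{[i]}+\sum_{i\ge0}2^{-i/4}\gamma_Q^{[i]} .$$
By Lemma \ref{carl}, the right side is a Carleson sequence of norm $O(1)$. Thus $(a_Qw_Q)$ is of type (III), and it contributes $O(|J|)$ by Section \ref{rough}. This completes the proof of Theorem \ref{models}, and hence of Theorems \ref{general} and \ref{main}.

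\medskip
We finish by checking the testing condition for the kernels on Lipschitz curves. The computation is in the spirit of Jones's treatment of the Cauchy integral \cite{J}.

\begin{proof}[Proof of Corollary \ref{cauchy}]
Normalize $\|F\|_{C^2}=1$. The function $G=t^{-1}F((z_1-z_0)/t)$ satisfies Definition \ref{LG}, because the substitution $z_j=\ell(y_j)$ turns $G$ and the components of $t\nabla_zG$ into bounded multiples of $1/t$.

The area preserving involution $(x,t)\mapsto(x+t,-t)$ changes the sign of $K$. It preserves $|t|$ and the partition of unity $\pi_I=\omega_I(x+t/2)\eta(t/|I|)$. Antisymmetrizing a test function under this involution makes its integral against $K$ absolutely convergent. Hence the principal value $\K$ exists and equals $\sum_IK\pi_I$.

We verify (b). Let $f_j$ be adapted to an interval $L$ to order $0$, and the other $f_i$ to order $1$. Only intervals $I$ with $|I|\le C|L|$ that lie in a fixed dilate of $L$ contribute. Replacing $f_i(y_i)$ by $f_i(y_j)$ for all $i\neq j$ changes $\Lambda_{K\pi_I}(f)$ by $O(|I|^2/|L|)$, and these errors add up to $O(|L|)$. So it suffices to prove, uniformly in $\epsilon>0$, that
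\begin{equation}\label{last}
\int_L\Big|\sum_{\epsilon\le|I|\le C|L|}m_j(K\pi_I)\Big|\lesssim|L| .
\end{equation}

Take $\ell_I$, $a_I$ and $\gamma_I$ from Lemma \ref{affine}, and put $\lambda_I=F(\ell_I')$. Write
$$m_j(K\pi_I)=\lambda_I\,m_j(\pi_I/t)+h_I .$$
On the support of $\pi_I$, the argument of $F$ is $\ell_I'+|I|t^{-1}(a_I(x+t)-a_I(x))$. Since $F$ is Lipschitz, $[h_I]_I\lesssim\gamma_I$. The involution shows that $h_I$ has mean zero. So the $h_I$ are molecules of size $O(\gamma)$.

Next, $m_j(\pi_I/t)(y)=\mu((y-c_I)/|I|)$, where
$$\mu(y)=\int\omega\big(y+(\tfrac12-j)t\big)\,\eta(t)\,\frac{dt}t .$$
As $\eta$ is even, the integer translates of $\mu$ sum to zero. Hence $\nu(y)=\sum_{k\ge0}\mu(y-k)$ is smooth and compactly supported, and $\mu(y)=\nu(y)-\nu(y-1)$. By the choice of $\chi$,
$$\int\nu=-\int y\mu(y)\,dy=(\tfrac12-j)\int\eta=0 .$$
Summation by parts gives
$$\sum_{|I|=r}\lambda_I\,\mu\Big(\frac{y-c_I}r\Big)=\sum_{|I|=r}(\lambda_I-\lambda_{I-r})\,\nu\Big(\frac{y-c_I}r\Big).$$
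Both $\ell_I$ and $\ell_{I-r}$ approximate $A$ on $I$, so $|\lambda_I-\lambda_{I-r}|\lesssim\gamma_I+\gamma_{I-r}$. The terms on the right are thus molecules whose sizes form a Carleson sequence of norm $O(1)$. All molecules in \eqref{last} that meet $L$ belong to subintervals of boundedly many dyadic intervals of length comparable to $|L|$. Lemma \ref{mol} now gives \eqref{last}, and Theorem \ref{main} applies.
\end{proof}

\end{document}
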